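\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\m}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\shb}{\sqrt\hbar}
\def\d{\partial}
\def\un{{1\!\! 1}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\title[Lax and Hamiltonian deformations of KdV]
{A short comparison of the Lax and Hamiltonian deformations of several copies of KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lie algebra of the Givental group deforms the hierarchy of $N$ copies of KdV. Carlet, van de Leur, Posthuma and Shadrin wrote these deformations in Sato--Wilson form and proved that the residues of the equations reproduce the deformed Hamiltonians of Buryak, Posthuma and Shadrin. We give a short proof of their theorem. The deformed Lax operator is conjugate to an ordinary Schr\"odinger operator, and this reduces the comparison to the residue of one explicit operator. Upper and lower triangular deformations are treated together. We also rederive the deformed Sato--Wilson equations, without using bilinear identities.
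\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two descriptions of a hierarchy}
A semi-simple cohomological field theory leads to integrable equations in two ways. Dubrovin and Zhang~\cite{DZ}, and later Buryak, Posthuma and Shadrin~\cite{BPS1,BPS2}, attach to it a Hamiltonian hierarchy. Its equations and Hamiltonian densities are read off from the second derivatives $\Omega_{\alpha,0;\beta,p}$ of the free energy. In many examples there is also a description by Hirota equations, following Givental and Milanov~\cite{GM}, from which one can pass to Lax operators; see~\cite{CLS} for a recent large family. In both settings the Givental group~\cite{Giv} connects the given theory to several copies of KdV.

\subsection{The comparison theorem}
Carlet, van de Leur, Posthuma and Shadrin~\cite{CLPS} compared the two descriptions to first order around $N$ copies of KdV. They turned the deformed Hirota equations into deformed Sato--Wilson equations, whose residues give deformations of $\Omega_{\alpha,0;\beta,p}$. Their main result \cite[Theorems 5.1 and 5.3]{CLPS} says that these are the deformations found in~\cite{BPS1}. (Numbering refers to the arXiv versions.)

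The upper triangular case is a long computation. It requires the square root of a perturbed Lax operator. The correction to the square root is exhibited as a sum of three operators, one of them built from a vector field that does not commute with $\d_x$, and the resulting terms are matched one by one. We know of no other proof in the literature.

\subsection{A proof by conjugation}
The deformed Lax operator has the form $L+\epsilon[L,W]_-$, where $L=\hbar\d^2+2u$ and $\epsilon^2=0$. Our starting point is that, for any pseudo-differential operator $W$,
\begin{equation}\label{eq:key}
L+\epsilon[L,W]_-=(1-\epsilon W_-)\,(L-2\epsilon\,\d_xw)\,(1+\epsilon W_-),
\qquad w=\hbar\Res W .
\end{equation}
Fractional powers commute with conjugation, so there is no square root to find. Moreover, the commutator produced by the conjugation cancels the commutator in the Sato--Wilson equation. The residue of that equation therefore depends on $W$ only through the function $w$. Once $w$ is computed, the Leibniz rule and the chain rule finish the proof.

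The theorem, the operator $W$ and the deformed equations are due to~\cite{CLPS}, but no result of that paper is used in our proofs. The only input is the classical theory of KdV. Three ideas come from elsewhere. The negative indices that shorten the formulas are those of \cite[Remarks 8 and 10]{BPS1} and \cite[Section 2]{BPS2}. The final application of the chain rule is the computation by which the Hamiltonian formulas arise in~\cite{BPS1}. Varying a dressing operator by the negative part of an operator, and relating this to a variation of the tau function, is familiar from the theory of additional symmetries~\cite{OS,ASvM,Dic2}.

\subsection{Organization of the paper}
Section~\ref{sec:kdv} fixes the notation for KdV. Section~\ref{sec:givental} computes $W$ from the Givental action on vertex operators. Section~\ref{sec:sato} derives the deformed Sato--Wilson equations and evaluates their residues. Section~\ref{sec:comparison} recalls the Hamiltonian formulas and proves the comparison theorem. That proof consists of Lemmas~\ref{lem:conj} and~\ref{lem:res} and the computation after Theorem~\ref{thm:main}. The remaining material constructs the objects being compared.

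\section{Several copies of the KdV hierarchy}\label{sec:kdv}

\subsection{Dressing operators}
Let $\K=\C((\shb))$. The times are $q_{\alpha,n}$, with $1\le\alpha\le N$ and $n\ge0$, and $\d_{\alpha,n}=\d/\d q_{\alpha,n}$. The space variable enters through the substitution $q_{\alpha,0}\mapsto q_{\alpha,0}+x$ for all $\alpha$, which is understood in every formula. Thus $\d_x=\sum_\alpha\d_{\alpha,0}$ on functions. A subscript $\un$ stands for a sum over the corresponding Greek index.

Pseudo-differential operators in $\d=\d_x$ are taken in the ring $\K[[x]]((\d^{-1}))[[q]]$, so the order need only be bounded for each monomial in $q$ separately. We write $Y_+$ for the differential part of $Y$, $Y_-=Y-Y_+$, and $\Res Y$ for the coefficient of $\d^{-1}$. Note that $\Res Y_+Z_+=\Res Y_-Z_-=0$.

For $n\geq0$ and $i\in\Z$ put
\[
a_n=\frac1{(2n+1)!!},\qquad a_{-1-n}=(-1)^n(2n-1)!!,\qquad c_i=\frac{a_i\lambda^{2i+1}}{\shb},
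\]
where $(-1)!!=1$. The vertex operators are $\Gamma_\alpha=\Gamma_{\alpha,+}\Gamma_{\alpha,-}$, with
\[
\Gamma_{\alpha,+}=\exp\Big(\sum_{n\ge0}c_nq_{\alpha,n}\Big),\qquad
\Gamma_{\alpha,-}=\exp\Big(-\hbar\sum_{n\ge0}(-1)^nc_{-1-n}\d_{\alpha,n}\Big).
\]
An operator $Y=\sum y_n(\shb\d)^n$ sends the function $\Gamma_{\alpha,+}$ to $Y(\lambda)\Gamma_{\alpha,+}$, where $Y(\lambda)=\sum y_n\lambda^n$. These series form a free module of rank one, on which $\d$ acts as $\d_x$.

To any invertible series $\tau\in\K[[q]]$ we attach dressing operators $P_\alpha=1+O(\d^{-1})$ and functions $\psi_\alpha$, $\Omega$, $u_\alpha$ by
\begin{gather*}
P_\alpha(\lambda)=\frac{\Gamma_{\alpha,-}\tau}{\tau},\qquad
\psi_\alpha=\frac{\Gamma_\alpha\tau}{\tau}=P_\alpha\Gamma_{\alpha,+},\\
\Omega_{\alpha,n;\beta,p}=\hbar\,\d_{\alpha,n}\d_{\beta,p}\log\tau,\qquad
u_\alpha=\Omega_{\alpha,0;\un,0},\qquad u_{\alpha,n}=\d_x^nu_\alpha .
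\end{gather*}
Since $\Res P_\alpha=-\d_{\alpha,0}\log\tau$, we have
\begin{equation}\label{eq:general}
(P_\alpha\hbar\d^2P_\alpha^{-1})_+=\hbar\d^2+2u_\alpha,\qquad
\hbar\Res\big((\d_{\beta,p}P_\alpha)P_\alpha^{-1}\big)=-\Omega_{\alpha,0;\beta,p}.
\end{equation}

\subsection{Tau functions}
From now on $\tau=\prod_\gamma\tau_\gamma(q_{\gamma,0},q_{\gamma,1},\dots)$ is a product of $N$ arbitrary KdV tau functions. Put
\[
L_\alpha=P_\alpha\hbar\d^2P_\alpha^{-1},\qquad
A_{\alpha,i}=\frac{a_i}{\shb}L_\alpha^{i+\frac12}\quad(i\in\Z),
\]
so that $A_{\alpha,i}\psi_\alpha=c_i\psi_\alpha$. We use the classical form~\cite{Dic} of the KdV equations:
\begin{equation}\label{eq:SW}
L_\alpha=\hbar\d^2+2u_\alpha,\qquad
\d_{\beta,p}P_\alpha=-\delta_{\alpha\beta}(A_{\alpha,p})_-P_\alpha\quad(p\geq 0).
\end{equation}
It follows at once that
\begin{equation}\label{eq:Lax}
\d_{\beta,p}\psi_\alpha=\delta_{\alpha\beta}(A_{\alpha,p})_+\psi_\alpha,\qquad
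\d_{\beta,p}A_{\alpha,j}=\delta_{\alpha\beta}[(A_{\alpha,p})_+,A_{\alpha,j}].
\end{equation}
The functions $\Omega_{\alpha,n;\beta,p}$ vanish for $\alpha\neq\beta$. For $\alpha=\beta$ they are polynomials in the $u_{\alpha,r}$ that do not depend on the choice of $\tau$; see~\cite{Dic,DYZ}.

\subsection{Negative indices}
Throughout, $I=(\mu,i)$ and $J=(\nu,j)$ run over $\{1,\dots,N\}\times\Z$. For $n\geq0$ define the operators
\[
X_{\mu,n}=\hbar\,\d_{\mu,n},\qquad X_{\mu,-1-n}=(-1)^nq_{\mu,n},\qquad \d_{\mu,-1-n}=0,
\]
and put
\[
F_I=\frac{X_I\tau}{\tau},\qquad \Omega_{\beta,p;I}=\d_{\beta,p}F_I\quad(p\ge0).
\]
For $i\geq 0$ this is the previous $\Omega$, while
\begin{equation}\label{eq:neg}
\Omega_{\beta,p;\mu,-1-n}=(-1)^p\delta_{\beta\mu}\delta_{pn}.
\end{equation}
The following rules hold for indices of either sign:
\begin{gather}
X_I(h\tau)=\tau\,(F_I+\hbar\d_I)h\quad\text{for every function }h,\label{eq:X}\\
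\d_{\beta,p}\Omega_{\alpha,0;I}=\d_I\Omega_{\alpha,0;\beta,p},\qquad
\d_x\Omega_{\alpha,0;I}=\d_Iu_\alpha,\qquad
\d_xF_I=\Omega_{\un,0;I},\label{eq:sym}\\
\hbar\Res A_{\alpha,i}=\Omega_{\alpha,0;\alpha,i}.\label{eq:resA}
\end{gather}
The first two lines follow from the definitions. The last follows from~\eqref{eq:general} and~\eqref{eq:SW} if $i\geq0$, and both of its sides equal $\delta_{i,-1}$ if $i<0$.

\section{The infinitesimal Givental action}\label{sec:givental}

\subsection{Quantized operators}
The upper and lower triangular Givental Lie algebras consist of sums of elements $\m=mz^k$, with $k>0$ and $k<0$ respectively. Here $m$ is an $N\times N$ matrix with $m_{\mu\nu}=(-1)^{k+1}m_{\nu\mu}$. All first order formulas are linear in $\m$, so we fix one such element. Put
\[
m^{IJ}=(-1)^{j+1}m_{\mu\nu}\,\delta_{i+j,k-1}=m^{JI}.
\]

\begin{convention}
Repeated indices $I,J$ are summed. The deformation parameter satisfies $\epsilon^2=0$.
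\end{convention}

The quantization of $\m$ is
\[
\hat\m=\frac1{2\hbar}m^{IJ}X_IX_J,\qquad \hat G=1+\epsilon\hat\m .
\]
The two factors in each term commute, because $i+j\neq-1$. For $k=\ell>0$ and $k=-\ell<0$ this reads, respectively,
\begin{align*}
\hat\m&=\sum_{\mu,\nu}m_{\mu\nu}\Big(\sum_{n\geq0}q_{\nu,n}\d_{\mu,n+\ell}
+\frac\hbar2\sum_{i=0}^{\ell-1}(-1)^{\ell-i}\d_{\mu,i}\d_{\nu,\ell-1-i}\Big),\\
\hat\m&=\sum_{\mu,\nu}m_{\mu\nu}\Big(\sum_{n\geq0}q_{\nu,n+\ell}\d_{\mu,n}
+\frac1{2\hbar}\sum_{i=0}^{\ell-1}(-1)^{i}q_{\mu,i}q_{\nu,\ell-1-i}\Big).
\end{align*}
These are the operators $(-1)^{\ell-1}\hat{\mathfrak r}$ and $\hat{\mathfrak s}$ of~\cite{CLPS}, where the sign $(-1)^{\ell-1}$ is dropped at first and restored in the comparison. By~\eqref{eq:X},
\begin{equation}\label{eq:D}
\hat\m(h\tau)=h\,\hat\m\tau+\tau\,Dh,\qquad
D:=m^{IJ}\Big(F_J\d_I+\frac\hbar2\d_I\d_J\Big).
\end{equation}

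\subsection{Deformation of vertex operators}
The deformed Hirota equations are obtained by applying $\hat G\otimes\hat G$ to the Hirota equations of $N$ copies of KdV. Their solutions are thus the series $\hat G\tau$. (One may let $\tau$ depend on $\epsilon$; nothing below changes.) Their vertex operators are $\hat G\Gamma_\alpha\hat G^{-1}=\Gamma_\alpha+\epsilon[\hat\m,\Gamma_\alpha]$.

\begin{lemma}\label{lem:W}
We have $[\hat\m,\Gamma_\alpha]\tau=\tau\,W_\alpha\psi_\alpha$, where
\begin{equation}\label{eq:W}
W_\alpha=\kappa_\alpha L_\alpha^k+\sum_{i\in\Z}\Big(m^{\alpha,i;J}F_J
-\hbar\sum_{j\geq0}m^{\alpha,i;\alpha,j}(A_{\alpha,j})_-\Big)A_{\alpha,i}
\end{equation}
and $\kappa_\alpha=\frac12\big(\sum_{i,j\geq0}-\sum_{i,j<0}\big)m^{\alpha,i;\alpha,j}a_ia_j$ is a constant.
\end{lemma}

The sum~\eqref{eq:W} converges. As $i\to-\infty$ the order of its terms tends to $-\infty$, and for large $i$ they contain the factor $F_J=\pm q_{\nu,i-k}$.

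\begin{proof}
The operator $\Gamma_{\alpha,+}^{-1}\hat\m\Gamma_{\alpha,+}$ is obtained from $\hat\m$ by the shifts $X_{\alpha,i}\mapsto X_{\alpha,i}+\hbar c_i$ for $i\geq0$. The operator $\Gamma_{\alpha,-}\hat\m\Gamma_{\alpha,-}^{-1}$ is obtained by the shifts $X_{\alpha,i}\mapsto X_{\alpha,i}-\hbar c_i$ for $i<0$. Subtracting gives
\[
[\hat\m,\Gamma_\alpha]=\Gamma_{\alpha,+}\Big(\kappa_\alpha\lambda^{2k}+\sum_{i\in\Z}m^{\alpha,i;J}c_iX_J\Big)\Gamma_{\alpha,-}.
\]
Apply this to $\tau$. By~\eqref{eq:X},
\[
\Gamma_{\alpha,+}X_J\Gamma_{\alpha,-}\tau=\tau\,\big(F_J+\hbar(\d_JP_\alpha)P_\alpha^{-1}\big)\psi_\alpha .
\]
It remains to use~\eqref{eq:SW} and to replace $c_i\psi_\alpha$ by $A_{\alpha,i}\psi_\alpha$ and $\lambda^{2k}\psi_\alpha$ by $L_\alpha^k\psi_\alpha$.
\end{proof}

Thus $W_\alpha$ is the operator called $Q_{\alpha,G}P_{\alpha,G}^{-1}$ in~\cite{CLPS}. Splitting~\eqref{eq:W} according to the signs of $i$ and $j$ gives the two formulas for it in \cite[Section 4.6]{CLPS}, with the sign convention just mentioned. The terms there that contain $x$ come from $F_{\nu,-1}=q_{\nu,0}+x$.

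\section{The deformed Sato--Wilson equations}\label{sec:sato}

\subsection{The deformed dressing operator}
Let $P_\alpha^\epsilon$, $u_\alpha^\epsilon$ and $\Omega^\epsilon$ be the objects attached to the series $\hat G\tau$, and let $L^\epsilon_\alpha=P_\alpha^\epsilon\hbar\d^2(P_\alpha^\epsilon)^{-1}$. For $p\geq0$ define
\begin{align}
\cL_\alpha&=L_\alpha+\epsilon[L_\alpha,W_\alpha]_-,\notag\\
\cS_{\alpha;\beta,p}&=\delta_{\alpha\beta}\frac{a_p}{\shb}\cL_\alpha^{p+\frac12}
+\epsilon\Big(\d_{\beta,p}W_\alpha-\delta_{\alpha\beta}[(A_{\alpha,p})_+,W_\alpha]\Big).\label{eq:S}
\end{align}
We write $[u^\epsilon]$ after an expression when $u$ is replaced in it by $u^\epsilon$. This has no effect on terms that carry a factor $\epsilon$.

\begin{proposition}\label{prop:SW}
We have $P^\epsilon_\alpha=(1-\epsilon(W_\alpha)_-)P_\alpha$. Consequently
\begin{equation}\label{eq:defSW}
L^\epsilon_\alpha=\cL_\alpha[u^\epsilon],\qquad
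(\d_{\beta,p}P^\epsilon_\alpha)(P^\epsilon_\alpha)^{-1}=-\big(\cS_{\alpha;\beta,p}[u^\epsilon]\big)_- .
\end{equation}
\end{proposition}

\begin{proof}
We omit the subscript $\alpha$. By~\eqref{eq:D} and Lemma~\ref{lem:W},
\[
\Gamma\hat G\tau=\hat G(\psi\tau)-\epsilon[\hat\m,\Gamma]\tau
=\psi\,\hat G\tau+\epsilon\tau\,(D\psi-W\psi).
\]
By~\eqref{eq:Lax}, every time derivative of $\psi$, of any order, is a differential operator in $x$ applied to $\psi$. Hence $D\psi=M\psi$ with $M_-=0$. Dividing by $\hat G\tau$ we get $P^\epsilon=(1+\epsilon(M-W))P$. But $P^\epsilon P^{-1}-1$ has negative order, so $M-W=-W_-$. This proves the first claim.

It follows that $L^\epsilon=L+\epsilon[L,W_-]$. The negative part of this operator is $\epsilon[L,W]_-$, and its differential part is $\hbar\d^2+2u^\epsilon$ by~\eqref{eq:general}. So $L^\epsilon=\cL[u^\epsilon]$.

Finally, put $A=A_{\alpha,p}$. Differentiating the first claim and using~\eqref{eq:SW} gives
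\[
-(\d_{\beta,p}P^\epsilon)(P^\epsilon)^{-1}=\epsilon\,\d_{\beta,p}W_-+\delta_{\alpha\beta}\big(A_-+\epsilon[A_-,W_-]\big).
\]
Since $\frac{a_p}{\shb}(L^\epsilon)^{p+\frac12}=A+\epsilon[A,W_-]$, the expression in the last parentheses is the negative part of $\frac{a_p}{\shb}(L^\epsilon)^{p+\frac12}-\epsilon[A_+,W]$.
\end{proof}

Equations~\eqref{eq:defSW} are the constraint and the deformed Sato--Wilson equations of \cite[Sections 4.3 and 4.4]{CLPS}. They imply the Lax equations $\d_{\beta,p}L^\epsilon_\alpha=[L^\epsilon_\alpha,(\cS_{\alpha;\beta,p}[u^\epsilon])_-]$. The alternative form in \cite[Section 4.5]{CLPS} is the same equation, with $\cS$ expressed through the conjugate $(1+\epsilon W_\alpha)\cL_\alpha(1-\epsilon W_\alpha)$ of $\cL_\alpha$.

\subsection{Computation of the residue}
Define $\Delta_{\alpha;\beta,p}$ by
\begin{equation}\label{eq:Delta}
\hbar\Res\cS_{\alpha;\beta,p}=\Omega_{\alpha,0;\beta,p}+\epsilon\Delta_{\alpha;\beta,p}.
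\end{equation}
By~\eqref{eq:general}, the residue of the deformed Sato--Wilson equation is
\[
\Omega^\epsilon_{\alpha,0;\beta,p}=\Omega_{\alpha,0;\beta,p}[u^\epsilon]+\epsilon\Delta_{\alpha;\beta,p}.
\]
So $\Delta$ is the deformation of $\Omega$, as a function of the dependent variables, that the Lax formulation provides. We compute it from~\eqref{eq:W} and~\eqref{eq:S} alone. Put $w_\alpha=\hbar\Res W_\alpha$.

\begin{lemma}\label{lem:conj}
For arbitrary operators $W_1,\dots,W_N$ in~\eqref{eq:S},
\begin{equation}\label{eq:conj}
\Delta_{\alpha;\beta,p}=\d_{\beta,p}w_\alpha
-\sum_{\gamma,n}\frac{\d\Omega_{\alpha,0;\beta,p}}{\d u_{\gamma,n}}\,\d_x^{n+1}w_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha\neq\beta$ this is immediate, because $\Omega_{\alpha,0;\beta,p}=0$. Let $\alpha=\beta$, omit this subscript, and put $A=A_{\alpha,p}$. The operator $[L,W_+]$ is differential, and $[L,W_-]_+=2\d_xw$. Hence $[L,W]_-=[L,W_-]-2\d_xw$, which is~\eqref{eq:key}. Taking the power $p+\frac12$ of~\eqref{eq:key} gives
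\[
\frac{a_p}{\shb}\cL^{p+\frac12}
=\frac{a_p}{\shb}\big(\hbar\d^2+2(u-\epsilon\,\d_xw)\big)^{p+\frac12}+\epsilon[A,W_-].
\]
By~\eqref{eq:resA}, $\hbar$ times the residue of the first term is the differential polynomial $\Omega_{\alpha,0;\alpha,p}$ evaluated at $u-\epsilon\,\d_xw$. The residue of the second term cancels that of the commutator in~\eqref{eq:S}, since
\[
\Res[A,W_-]=\Res[A_+,W_-]=\Res[A_+,W].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:res}
For the operator~\eqref{eq:W},
\begin{equation}\label{eq:w}
w_\alpha=m^{IJ}\Big(F_J\,\Omega_{\alpha,0;I}+\frac\hbar2\,\d_J\Omega_{\alpha,0;I}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $A_i=A_{\alpha,i}$. An integer power of $L_\alpha$ is either differential or of order at most $-2$, so it has no residue. By~\eqref{eq:resA}, the terms $F_JA_i$ of~\eqref{eq:W} give the first term of~\eqref{eq:w}. The products $(A_j)_-A_i$ with $i<0$ have order at most $-2$. For $i,j\geq0$, the product $A_iA_j$ is a multiple of an integer power of $L_\alpha$, so~\eqref{eq:Lax} and~\eqref{eq:resA} give
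\begin{align*}
\Res\big((A_i)_-A_j+(A_j)_-A_i\big)
&=\Res\big(A_iA_j-(A_i)_+A_j+A_j(A_i)_+\big)\\
&=-\Res[(A_i)_+,A_j]=-\hbar^{-1}\d_{\alpha,i}\Omega_{\alpha,0;\alpha,j}.
\end{align*}
As $m^{IJ}$ is symmetric, these products contribute
\[
\frac\hbar2\sum_{i,j\geq0}m^{\alpha,i;\alpha,j}\,\d_{\alpha,j}\Omega_{\alpha,0;\alpha,i}
\]
to $w_\alpha$. This is the second term of~\eqref{eq:w}, because $\d_J\Omega_{\alpha,0;I}$ vanishes unless $\mu=\nu=\alpha$ and $i,j\geq0$.
\end{proof}

\section{Comparison with the Hamiltonian formulas}\label{sec:comparison}

\subsection{The Hamiltonian deformations}
Fix $\alpha,\beta$ and $p\geq0$, and abbreviate $\Omega=\Omega_{\alpha,0;\beta,p}$. We recall the differential polynomials $\hat\m[u].\Omega$ of \cite[Theorems 7 and 9]{BPS1}, with the index conventions of \cite[Section 5]{CLPS}. They serve only to state the theorem. The indices $\mu,\nu$ are summed, and $\sum'$ denotes the sum over $i,j\geq0$ with $i+j=\ell-1$, weighted by $(-1)^{i+1}m_{\nu\mu}$.

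For $k=\ell>0$,
\begin{align}\label{eq:R}
\hat\m[u].\Omega={}&m_{\mu\alpha}\Omega_{\mu,\ell;\beta,p}+m_{\mu\beta}\Omega_{\alpha,0;\mu,p+\ell}
+{\sum}'\,\Omega_{\alpha,0;\mu,i}\Omega_{\beta,p;\nu,j}\\
&-\sum_{\gamma,n}\frac{\d\Omega}{\d u_{\gamma,n}}\Big(m_{\mu\gamma}\d_x^n\Omega_{\un,0;\mu,\ell}
+(n+1)m_{\mu\un}\d_x^n\Omega_{\gamma,0;\mu,\ell}\notag\\
&\hspace{25mm}+{\sum}'\sum_{s=0}^n\binom{n+1}{s}\d_x^s\Omega_{\gamma,0;\mu,i}\,\d_x^{n-s}\Omega_{\un,0;\nu,j}\Big)\notag\\
&+\frac\hbar2\sum_{\gamma,n,\zeta,r}\frac{\d^2\Omega}{\d u_{\gamma,n}\d u_{\zeta,r}}
{\sum}'\,\d_x^{n+1}\Omega_{\gamma,0;\mu,i}\,\d_x^{r+1}\Omega_{\zeta,0;\nu,j}.\notag
\end{align}
In the third line two sums of the original formula have been merged, using the Leibniz rule and $\binom n{s-1}+\binom ns=\binom{n+1}s$. For $k=-\ell<0$,
\begin{equation}\label{eq:Slow}
\hat\m[u].\Omega=\mathbf 1_{\ell\leq p}\,m_{\mu\beta}\Omega_{\alpha,0;\mu,p-\ell}
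+\delta_{\ell,p+1}m_{\alpha\beta}
-\delta_{\ell,1}\sum_\gamma m_{\gamma\un}\frac{\d\Omega}{\d u_{\gamma,0}} .
\end{equation}

With negative indices, both formulas read
\begin{align}\label{eq:uniform}
\hat\m[u].\Omega=m^{IJ}\Big(&\Omega_{\alpha,0;I}\Omega_{\beta,p;J}
-\sum_{\gamma,n}\frac{\d\Omega}{\d u_{\gamma,n}}\sum_{s=0}^n\binom{n+1}{s}\d_x^s\Omega_{\gamma,0;I}\,\d_x^{n-s}\Omega_{\un,0;J}\\
&+\frac\hbar2\sum_{\gamma,n,\zeta,r}\frac{\d^2\Omega}{\d u_{\gamma,n}\d u_{\zeta,r}}
\d_x^{n+1}\Omega_{\gamma,0;I}\,\d_x^{r+1}\Omega_{\zeta,0;J}\Big).\notag
\end{align}
To check this, use~\eqref{eq:neg} and $m^{IJ}=(-1)^{i+1}m_{\nu\mu}=(-1)^{j+1}m_{\mu\nu}$ for $i+j=k-1$.

If $k=\ell$, the terms with $i,j\geq0$ are the three sums $\sum'$. In the first summand of~\eqref{eq:uniform}, the values $i=-1$ and $j=-1-p$ give the first two terms of~\eqref{eq:R}. In the second summand, $i=-1$ forces $s=0$ and $j=-1$ forces $s=n$, which gives the second line of~\eqref{eq:R}. No other negative index contributes.

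If $k=-\ell$, a nonzero term in the first summand has $i\geq-1$, hence $j<0$, hence $j=-1-p$. The result is $m_{\mu\beta}\Omega_{\alpha,0;\mu,p-\ell}$, which by~\eqref{eq:neg} is the sum of the first two terms of~\eqref{eq:Slow}. In the second summand $i,j\geq-1$, which leaves only $\ell=1$, $i=j=-1$ and $s=n=0$. The third summand needs $i,j\geq0$, so it vanishes.

\subsection{The comparison}

\begin{theorem}[Carlet, van de Leur, Posthuma, Shadrin]\label{thm:main}
Let $\tau$ be any tau function of $N$ copies of KdV, and let $\m=mz^k$ be upper or lower triangular. For all $\alpha,\beta$ and $p\geq0$, the deformation~\eqref{eq:Delta} given by the residue of the Sato--Wilson equation equals the Hamiltonian deformation~\eqref{eq:R} or~\eqref{eq:Slow}:
\[
\Delta_{\alpha;\beta,p}=\hat\m[u].\Omega_{\alpha,0;\beta,p}.
\]
\end{theorem}

\begin{proof}
Differentiate~\eqref{eq:w} by the Leibniz rule, using~\eqref{eq:sym}. The terms in which $F_J$ is absent or undifferentiated combine into the operator $D$ of~\eqref{eq:D}:
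\begin{align*}
\d_{\beta,p}w_\alpha&=m^{IJ}\Omega_{\alpha,0;I}\Omega_{\beta,p;J}+D\Omega,\\
\d_x^{n+1}w_\gamma&=m^{IJ}\sum_{s=0}^n\binom{n+1}{s}\d_x^s\Omega_{\gamma,0;I}\,\d_x^{n-s}\Omega_{\un,0;J}+Du_{\gamma,n}.
\end{align*}
Substitute these in~\eqref{eq:conj}. The terms without $D$ are the first two summands of~\eqref{eq:uniform}. By the chain rule, the terms with $D$ are
\[
D\Omega-\sum_{\gamma,n}\frac{\d\Omega}{\d u_{\gamma,n}}Du_{\gamma,n}
=\frac\hbar2\,m^{IJ}\sum_{\gamma,n,\zeta,r}\frac{\d^2\Omega}{\d u_{\gamma,n}\d u_{\zeta,r}}\,\d_Iu_{\gamma,n}\,\d_Ju_{\zeta,r}.
\]
Since $\d_Iu_{\gamma,n}=\d_x^{n+1}\Omega_{\gamma,0;I}$, this is the third summand of~\eqref{eq:uniform}.
\end{proof}

The initial data of a KdV solution can be prescribed freely. Hence~\eqref{eq:uniform} is the unique differential polynomial that represents $\Delta_{\alpha;\beta,p}$ for all $\tau$, and the two deformations agree as differential polynomials.

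\begin{remark}
The authors of~\cite{CLPS} point out that the theorem is to be expected, because the two hierarchies share a solution. The proof above does not use this, but Proposition~\ref{prop:SW} shows where it enters. The residue of $P_\alpha^\epsilon=(1-\epsilon(W_\alpha)_-)P_\alpha$ gives $w_\alpha=\hbar\,\d_{\alpha,0}(\hat\m\tau/\tau)$. So $\d_{\beta,p}w_\alpha$ and $\d_xw_\gamma$ are the variations of $\Omega_{\alpha,0;\beta,p}$ and $u_\gamma$ at fixed times, and~\eqref{eq:conj} is the variation of $\Omega_{\alpha,0;\beta,p}$ at fixed $u$.
\end{remark}

\end{document}
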